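\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\C}{\mathbf{C}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\Ob}{\overline{\Omega}}
\newcommand{\ob}{\bar{\omega}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\dist}{\mathrm{dist}}
\addtocounter{section}{-1}
\begin{document}
\title{Recovering a Schr\"odinger operator on a compact Riemann
surface from one Fermi variety}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}
By Torelli's theorem a compact Riemann surface $X$ can be read off
from one hypersurface, the theta divisor, in the group of its
holomorphic line bundles of degree zero. A Schr\"odinger operator $H$
on $X$ defines a similar locus in the group of flat line bundles. This
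is the Fermi variety $F(H)$. It consists of the characters
$\pi_1(X)\to\C^*$ which occur as multipliers of nonzero solutions of
$Hu=0$ on the universal covering. The energy is fixed, and we absorb
it in the potential. The inverse problem at fixed energy asks whether
$F(H)$ determines $X$ and $H$.

In genus $1$ the answer is negative. The Fermi curve is preserved by a
hierarchy of soliton equations, and the reconstruction of $H$ requires
also a divisor on this curve \cite{dkn},\cite{vn},\cite{kri}. Partial
results for Euclidean lattices of higher rank and for discrete
operators can be found in \cite{bkt},\cite{gkt},\cite{liu}. Floquet
theory on surfaces of higher genus is studied in \cite{mr},\cite{tai}.
The closest inverse result known to us is that of Colbois, Provenzano
and Savo \cite{cps}, who obtain the conformal class and the area from
the ground state energies of the flat magnetic Laplacians; see also
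\cite{ray}. They use a range of energies, and do not recover the
conformal factor or a potential.

In this paper we solve the fixed energy problem in genus $g\geq 3$,
for arbitrary smooth complex magnetic and electric potentials. We
prove that $F(H)$ determines $X$ up to complex conjugation, and $H$ up
to gauge equivalence and transposition. In particular the Fermi
variety of the Laplacian at one nonzero energy determines the
Riemannian metric. No genericity or smallness is assumed, and the
intersection form on $H^1(X,\Z)$ is not a part of the data. We do use
the complex Fermi variety, not only its unitary points.

To see why the genus matters, let us look first at a torus. The Fermi
curve of $\partial\db$ is formed by two families of parallel lines. A
potential $\mu$ opens their crossing points into handles, whose sizes
are approximately the products $\hat\mu(k)\hat\mu(-k)$ of Fourier
coefficients \cite{kri},\cite{fkt}. These numbers say nothing about
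the value of $\mu$ at a given point. For $g\geq 2$ the lines become
two families of $g$-dimensional affine spaces. They are no longer
hypersurfaces, but $F(H)$ is still asymptotic to them, and it still
has handles near their crossings. The exponentials become harmonic
maps from $X$ to the circle. Such a map has critical points, which
form a canonical divisor, and by stationary phase the size of the
handle sees the coefficients of $H$ at these points.

The proof first locates the asymptotes. Here we use the fibres of the
Gauss map of the theta divisor, which are the basis of Andreotti's
proof of Torelli's theorem \cite{and}. Then we compute the handles and
move the canonical divisor. The recovery of coefficients at the
critical points of a harmonic phase is an idea of Bukhgeim \cite{buk}
in the Calder\'on problem. It was developed for connections on
surfaces with boundary by Guillarmou and Tzou \cite{gt}. Hyperelliptic
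surfaces need a separate argument. For $g=2$ our result is not
complete: we recover $X$ always, and $H$ under a condition which holds
for real analytic and for generic smooth coefficients.

\begin{center}{\bf Contents}\end{center}
0.~Notation and preliminaries. 1.~The Fermi variety. 2.~The asymptotes
and the Gauss map. 3.~The Fermi variety near a crossing. 4.~The size
of the handles. 5.~The hyperelliptic case, $g\geq 3$. 6.~The case
$g=2$.

\section{Notation and preliminaries}\label{s0}
Let $X$ be a compact, connected Riemann surface of genus $g\geq 2$.
Functions and forms are complex valued. We use the hyperbolic metric,
with area form $\vol$, to define the $L^2$-norm $\|\cdot\|$ and the
Sobolev norms $\|\cdot\|_s$. If $X$ is hyperelliptic, $\iota$ denotes
its hyperelliptic involution. Let $\Omega$ be the space of holomorphic
differentials. We identify $H^1(X,\C)$ with $\Omega\oplus\Ob$ and put
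$\Lambda=H^1(X,2\pi\Z)$. For $k\in\Lambda$ let
$$
e_k(p)=\exp\Big(i\int_{p_0}^p k\Big),\qquad
e_k\Big(\sum m_jp_j\Big)=\prod e_k(p_j)^{m_j}.
$$
By the theorems of Abel and Jacobi this identifies the Jacobian $J(X)$
with the group of unitary characters of $\Lambda$.

For $b\in\Ob$ the operator $\db+b$ defines a holomorphic line bundle
of degree $0$, which is trivial if and only if $b\in i\Lambda^{0,1}$.
We call $a+b\in\Omega\oplus\Ob$ {\it ordinary} if
$a\notin i\Lambda^{1,0}$ and $b\notin i\Lambda^{0,1}$. Let $T_b$ be
the space of $(1,0)$-forms $t$ with $\db t-b\wedge t=0$, and $W_a$ the
space of $(0,1)$-forms $w$ with $\partial w+a\wedge w=0$. By
Riemann--Roch they form holomorphic vector bundles of rank $g-1$ over
the set of ordinary points. One has $\int t\wedge(\db+b)u=0$ for
$t\in T_b$. Locally uniformly on the ordinary set we have the elliptic
estimates
\begin{equation}\label{ell}
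\|u\|\leq C\|(\db+b)u\|_{-1},\qquad
\|w\|_1\leq C\|(\partial+a)w\|\quad(w\perp W_a).
\end{equation}
For $a=b=0$, and a smooth $2$-form $\sigma$ with $\int\sigma=1$, we
have instead
\begin{equation}\label{ell0}
\|u\|\leq C\|\db u\|_{-1}\quad\Big(\int u\sigma=0\Big),\qquad
\|w\|_s\leq C\|\partial w\|_{s-1}\quad(w\perp\Ob).
\end{equation}

Let $\Theta^{ns}$ be the set of effective divisors $D$ of degree $g-1$
with $h^0(D)=1$. It is the nonsingular locus of the theta divisor. The
Gauss map $\Theta^{ns}\to{\bf P}(\Omega)$ sends $D$ to the unique
canonical divisor containing it \cite{and},\cite{acgh}. It has finite
fibres and both manifolds have dimension $g-1$, so it is open. If
$\omega\in\Omega$ has simple zeros $p_1,\dots,p_{2g-2}$, we put
$D_I=\sum_{j\in I}p_j$ for the subsets $I$ with $g-1$ elements. At
least one $D_I$ belongs to $\Theta^{ns}$, since only the multiples of
$\omega$ vanish at all $p_j$. We call a divisor $\sum m_jp_j$ of
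degree $0$ {\it obvious} if it is zero, or if $X$ is hyperelliptic and
the divisor is $\iota$-invariant. Obvious divisors are principal.

\begin{lem}\label{rel}
Let $\Sigma\subset J(X)$ be countable. Then every $\omega$ outside a
meagre subset of $\Omega$ has simple zeros, and every divisor
$\sum m_jp_j$ of degree $0$ whose class lies in $\Sigma$ is obvious.
\end{lem}
{\bf Proof.} The differentials with simple zeros form a dense open
set, on which the $p_j$ are locally holomorphic functions of $\omega$.
It suffices to show that if the class of $\sum m_jp_j$ is locally
constant, then the divisor is obvious. Differentiating in the
direction $t'$ we get
$$
\sum_j m_j\,{\rm Res}_{p_j}\frac{tt'}{\omega}=0
\qquad(t,t'\in\Omega).
$$
If $X$ is not hyperelliptic, the products $tt'$ span the quadratic
differentials by Noether's theorem \cite{acgh}. So the $tt'/\omega$
span the differentials with at most simple poles at the $p_j$, whose
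residues are arbitrary numbers with sum $0$. Hence all $m_j$ are
equal, and thus zero. If $X$ is hyperelliptic, the $p_j$ form $g-1$
conjugate pairs. Take $t=t'$ vanishing on all of them except one. Then
$t^2/\omega$ has exactly two poles, with opposite residues, so the two
coefficients $m_j$ of this pair are equal. q.e.d.

We call $\omega$ {\it general} if the conclusion of the lemma holds
when $\Sigma$ is the torsion subgroup.

A {\it regular sequence with direction $\omega$} consists of
$\ell_n\in\Lambda$ and real numbers $\tau_n\to+\infty$ with the
following properties. The differentials
$\omega_n=\ell_n^{1,0}/\tau_n$ converge to $\omega$, which has simple
zeros $p_j$; and, if $p_{j,n}\to p_j$ are the zeros of $\omega_n$, the
limits $\epsilon_j=\lim e_{\ell_n}(p_{j,n})$ exist. Every $\omega$
with simple zeros is the direction of such a sequence. We write
$\ell,\tau$ for $\ell_n,\tau_n$. Limits refer to $n\to\infty$, and the
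constants do not depend on $n$. For fixed $k\in\Lambda$ the {\it
shifted sequence} $\ell+k$ is regular too. Its zeros are at distance
$O(\tau^{-1})$ from the critical points $p_{j,n}$ of $e_\ell$, so its
phases are $\epsilon_je_k(p_j)$.

Choose a coordinate $z=z_1+iz_2$ at $p_j$ with $\omega=z\,dz$. For a
$2$-form $f=f_0\,dz_1\wedge dz_2$ let $f[p_j]=\pi f_0(0)$. The
critical points of $e_\ell$ have signature $0$. So the stationary
phase formula with parameters \cite[Section 7.7]{hor} gives
\begin{equation}\label{sp}
\tau\int e_\ell^{\pm1}f_n\longrightarrow
\sum_j\epsilon_j^{\pm1}f[p_j]\qquad
\mbox{if $f_n\to f$ in $C^\infty$.}
\end{equation}
We need two more facts about these integrals; for related estimates
see \cite{buk},\cite{gt}. Let $r$ be the distance to the zeros of
$\omega_n$ and let $\delta=\tau^{-1/2}$. Let $\chi$ be a cut-off
function, equal to $0$ for $r\leq\delta$ and to $1$ for
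$r\geq2\delta$, with $|d\chi|\leq C/\delta$.

\begin{lem}\label{osc}
For functions or forms $f$ one has
$\|e_\ell^{\pm1}f\|_{-1}\leq C\tau^{-9/10}\|f\|_1$.
\end{lem}
{\bf Proof.} It suffices to estimate $\int e_\ell fh\,\vol$ for
functions with $\|f\|_1=\|h\|_1=1$. By Sobolev's inequality $fh$ is
bounded in $L^{10}$ and $d(fh)$ is bounded in $L^{5/3}$. So the part
with the factor $1-\chi$ is $O(\delta^{9/5})$. The vector field $Z$
dual to $\tau\ell/|\ell|^2$ satisfies $Ze_\ell=i\tau e_\ell$,
$|Z|\leq C/r$ and $|\nabla Z|\leq C/r^2$. Integration by parts and
H\"older's inequality bound the other part by
$$
\frac{C}{\tau}\int_{r\geq\delta}
\Big(\frac{|d(fh)|}{r}+\frac{|fh|}{r^2}\Big)\vol
\leq C\tau^{-1}\delta^{-1/5}.
$$
Both bounds are $O(\tau^{-9/10})$. q.e.d.

\begin{lem}\label{quot}
Let $\gamma$ be a smooth function without zeros and let
$\Gamma=\gamma e_\ell$. Let $f_n\to f$ be $2$-forms converging in
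$C^\infty$, and let $w_n$ be $(0,1)$-forms with
$\|w_n\|+\|\partial w_n-\Gamma f_n\|=O(\tau^{-4/5})$. Then for
$t\in\Omega$
$$
\tau\int\Gamma^{-1}w_n\wedge t\longrightarrow i\int\frac{t}{\omega}f.
$$
The same holds for $(1,0)$-forms, with $\db,\Ob,\ob$ in place of
$\partial,\Omega,\omega$.
\end{lem}
{\bf Proof.} The part with the factor $1-\chi$ is
$O(\tau\delta\|w_n\|)=o(1)$. The function $h=\chi t/\omega_n$ tends to
$t/\omega$ in $L^1$, and $\|h\|_1=O(\delta^{-1})$. By Stokes' theorem
$$
\int\Gamma^{-1}h\,\partial w_n=\int w_n\wedge\partial(\Gamma^{-1}h)
=-i\tau\int\chi\Gamma^{-1}w_n\wedge t+O(\|w_n\|\,\|h\|_1).
$$
The error tends to $0$, and the left side is $\int hf_n+o(1)$. The
proof of the second statement is identical. q.e.d.

\section{The Fermi variety}\label{s1}
Let $A$ be a smooth $1$-form and $V$ a smooth $2$-form on $X$. Put
$d_A=d+A\wedge$. By a {\it Schr\"odinger operator} we mean
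$$
H=H(A,V)=-d_A*d_A+V.
$$
It maps functions to $2$-forms and is elliptic of index $0$. The
physical operator with magnetic potential ${\bf A}$, electric
potential $v$ and energy $E$ is obtained when $A=-i{\bf A}$ and $V$ is
$v-E$ times the area form of a conformal metric. For
$\theta\in H^1(X,\C)$ let $H_\theta=H(A+\theta,V)$. Then $H_\theta u=0$
if and only if $H$ annihilates the multivalued function
$u\exp\int\theta$. We work with the logarithms of the multipliers.

{\sc Fermi variety.} {\it The Fermi variety $F(H)$ is the set of
$\theta\in H^1(X,\C)$ for which $H_\theta$ has nonzero kernel.}

If $f$ has no zeros, then $f^{-1}Hf=H(A+df/f,V)$ is called {\it gauge
equivalent} to $H$. It has the same Fermi variety. In particular
$F(H)$ is invariant under $i\Lambda$. The transposed operator is
$H^t=H(-A,V)$, and $F(H^t)=-F(H)$. If $\varphi:X\to X'$ is a
holomorphic or antiholomorphic isomorphism and $H'=H(A',V')$, we put
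$\varphi^*H'=H(\varphi^*A',\pm\varphi^*V')$, with the minus sign in
the antiholomorphic case. Then $F(\varphi^*H')=\varphi^*F(H')$.

Split $d_A=\partial_A+\db_A$ according to type. Since
$\partial_A\db_A+\db_A\partial_A=dA$, we have
\begin{equation}\label{fact}
\frac i2H=\partial_A\db_A-\mu_+=-\db_A\partial_A-\mu_-,\qquad
\mu_\pm=\frac{V\pm i\,dA}{2i}.
\end{equation}
Let $S_1(H)$, respectively $S_2(H)$, be the set of $\theta$ for which
$\db_{A+\theta}$, respectively $\partial_{A+\theta}$, annihilates a
nonzero function. By the Hodge decomposition $S_1(H)$ is a coset of
$\Omega+i\Lambda$ and $S_2(H)$ is a coset of $\Ob+i\Lambda$. So they
intersect.

We call $H$ {\it normalized} if $A=\partial\gamma/\gamma$ for a
function $\gamma$ without zeros. Then the complement of $S_1\cup S_2$
is the set of ordinary points. For any $H$ and any
$\theta\in S_1\cap S_2$ the operator $H_\theta$ is gauge equivalent to
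a normalized one. Indeed, the functions $f_1,f_2$ annihilated by
$\db_{A+\theta},\partial_{A+\theta}$ have no zeros, the bundles being
of degree $0$, and $f_1^{-1}H_\theta f_1$ is normalized with
$\gamma=f_1/f_2$.

Let $H$ be normalized. For $\ell\in\Lambda$, $a\in\Omega$, $b\in\Ob$
put $\Gamma=\gamma e_\ell$ and
$L(a,b)=\frac i2H_{i\ell^{1,0}+a+b}$. Then Eq.~(\ref{fact}) becomes
\begin{equation}\label{L}
L(a,b)=\Gamma^{-1}(\partial+a)\Gamma(\db+b)-\mu_+
=-(\db+b)\Gamma^{-1}(\partial+a)\Gamma-\mu_-.
\end{equation}

Our result is that the operations listed above are the only ones which
preserve the Fermi variety.

\begin{theo}\label{main}
Let $H,H'$ be Schr\"odinger operators on $X,X'$. Let
$j:H^1(X',\Z)\to H^1(X,\Z)$ be an isomorphism of groups whose
complexification maps $F(H')$ onto $F(H)$. Suppose that $g\geq3$, or
that $g=2$ and the coefficients of $H$ are real analytic. Then there
is a holomorphic or antiholomorphic isomorphism $\varphi:X\to X'$ such
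that one of the following holds.

(i) $\varphi^*=j$ and $\varphi^*H'$ is gauge equivalent to $H$.

(ii) $\varphi^*=-j$ and $\varphi^*H'$ is gauge equivalent to $H^t$.
\end{theo}

\begin{cor}
A closed, orientable, smooth Riemannian surface of genus $\geq3$ is
determined up to isometry by the Fermi variety of its Laplacian at any
one given energy $E\neq0$.
\end{cor}
Indeed, here $A=0$ and $V$ is $-E$ times the area form. So $\varphi$
is conformal and preserves area.

\section{The asymptotes and the Gauss map}\label{s2}
In the next three lemmas $H$ is normalized and $F=F(H)$. Given a
regular sequence and an ordinary point $a+b$, consider the bilinear
form
$$
M_{a,b}(t,w)=\lim\tau\int\Gamma^{-1}t\wedge w
=\sum_j\epsilon_j^{-1}(\gamma^{-1}t\wedge w)[p_j]
$$
on $T_b\times W_a$. Let $M^k_{a,b}$ be the form of the sequence
shifted by $k$. After a choice of bases the Cauchy--Binet formula
gives
\begin{equation}\label{cb}
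\det M^k_{a,b}=\sum_Ic_I\,e_k(D_I)^{-1}.
\end{equation}
Here $c_I$ does not depend on $k$, and $c_I\neq0$ if and only if no
nonzero element of $T_b$ or of $W_a$ vanishes on $D_I$.

\begin{lem}\label{res}
Suppose $M_{a_0,b_0}$ is nondegenerate. Then for all $(a,b)$ in a
fixed neighbourhood of $(a_0,b_0)$ and all large $n$ the operator
$L=L(a,b)$ is invertible, and $\|u\|\leq C\tau^{-4/5}\|Lu\|$.
\end{lem}
{\bf Proof.} Put $B=\|Lu\|+\|u\|$ and $w=\Gamma(\db+b)u$. Write
$w=w^0+w^1$ with $w^0\in W_a$, $w^1\perp W_a$. Since
$(\partial+a)w=\Gamma(Lu+\mu_+u)$, we have $\|w^1\|_1\leq CB$. For
$t\in T_b$ one has $\int\Gamma^{-1}t\wedge w=0$. So Lemma~\ref{osc}
gives
$$
\Big|\tau\int\Gamma^{-1}t\wedge w^0\Big|\leq C\tau^{1/10}B\|t\|.
$$
By Eq.~(\ref{sp}) the forms on the left converge to $M_{a,b}$,
uniformly near $(a_0,b_0)$. Hence $\|w\|_1\leq C\tau^{1/10}B$. Now
(\ref{ell}) and Lemma~\ref{osc} give
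$\|u\|\leq C\|\Gamma^{-1}w\|_{-1}\leq C\tau^{-4/5}B$. This implies the
estimate for large $n$, and $L$ is invertible because its index is
$0$. q.e.d.

\begin{lem}\label{asy}
Let $a,z_0\in\Omega$ and let $z_0$ have simple zeros. Then
$\dist(a+sz_0,F)\to0$ when $s\to+\infty$.
\end{lem}
{\bf Proof.} For $s_n\to+\infty$ write $a+s_nz_0=i\ell_n^{1,0}+a_n$
with $a_n$ bounded, and pass to a subsequence. We see that it suffices
to prove $\dist(i\ell^{1,0}+a,F)\to0$ for every regular sequence and
for a dense set of $a\in\Omega$.

Choose $D_I\in\Theta^{ns}$. The condition that a nonzero element of
$T_b$ vanishes on $D_I$ defines a translate of the theta divisor, and
similarly for $W_a$. So we can suppose that $a+b$ is ordinary and
$c_I\neq0$, for some $b$. No other $D_{I'}$ is linearly equivalent to
$D_I$. By Eq.~(\ref{cb}) and the independence of characters
$M^k_{a,b}$ is nondegenerate for some $k$. The map
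$t\mapsto e_k^{-1}t$ identifies this form with $M_{a,b_1}$, where
$b_1=b-ik^{0,1}$. By analyticity $M_{a,\zeta b_1}$ is defined and
nondegenerate for all but countably many $\zeta\in\C$. So there are
arbitrarily small circles $|\zeta|=\varrho$ on which it is everywhere
nondegenerate.

By Lemma~\ref{res} the norm of $L(a,\zeta b_1)^{-1}$ in $L^2$ is
$O(\tau^{-4/5})$ on such a circle. If $L(a,\zeta b_1)$ were invertible
in the whole disk, the maximum principle would give the same bound at
$\zeta=0$. This is impossible for large $n$, since $L(a,0)1=-\mu_+$.
Hence $F$ contains a point $i\ell^{1,0}+a+\zeta b_1$ with
$|\zeta|<\varrho$. q.e.d.

The last step is the usual way of obtaining a pole of a resolvent from
an approximate solution, cf.\ \cite{tz}. Next we prove a converse.

\begin{lem}\label{conv}
Let $P\subset H^1(X,\C)$ be a real subspace such that
${\rm Re}:P\to H^1(X,\R)$ is bijective, and let $P_0\subset P$ be open
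and dense. Suppose that $\theta\in H^1(X,\C)$ satisfies
$$
\lim_{s\to+\infty}\dist(\theta+z+sz_0,F)=0
\qquad(z\in P,\ z_0\in P_0).
$$
Then $\theta\in S_1\cup S_2$.
\end{lem}
{\bf Proof.} Let $R:H^1(X,\C)\to H^1(X,\R)$ be the real linear map
which vanishes on $iH^1(X,\R)$ and sends $ik^{1,0}$ to $k$ for real
$k$. It is bijective on $P$. Let ${\cal T}$ be the compact torus
$H^1(X,\C)/(i\Lambda^{1,0}+i\Lambda)$. We call a sequence $z_m\in P$
{\it null} if its image in ${\cal T}$ tends to $0$. Then
$$
z_m\equiv ik_m^{1,0}+o(1)\pmod{i\Lambda},\qquad
k_m=R(z_m)+o(1),\qquad k_m\in\Lambda.
$$
Let $\Sigma\subset J(X)$ be the set of characters of $\Lambda$ whose
values at $k_m$ tend to $1$ for every null sequence.

{\bf Claim.} {\it $\Sigma$ is countable.}\\
{\bf Proof.} Write an element of $\Sigma$ as $\exp(i\lambda(k))$ with
$\lambda$ real and linear. The character $\exp(i\lambda(Rz))$ of $P$
tends to $1$ on null sequences. So it comes from a continuous
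character of the closure of the image of $P$ in ${\cal T}$. There are
countably many of these, and the character of $P$ determines
$\lambda$. q.e.d.

Suppose now that $\theta=a+b$ is ordinary. The reduced divisors
$D\in\Theta^{ns}$ on which no nonzero element of $T_b$ or $W_a$
vanishes form a nonempty open set. Since the Gauss map is open, we can
find $\omega$ which vanishes on such a $D$, satisfies Lemma~\ref{rel}
for $\Sigma$, and has $\omega+\ob=R(z_0)$ with $z_0\in P_0$. By
Dirichlet's theorem there is a null sequence $\tau_nz_0$ with
$\tau_n\to+\infty$. Its lattice points are
$\ell_n=\tau_n(\omega+\ob)+o(1)$, and we can suppose that they form a
regular sequence.

Let $z_m$ be any null sequence. Write
$\theta+z_m\equiv a_m+b_m+ik_m^{1,0}\pmod{i\Lambda}$ with
$a_m+b_m\to\theta$. For fixed $m$ the hypothesis gives
$$
\lim_{n\to\infty}\dist\big(i(\ell_n+k_m)^{1,0}+a_m+b_m,F\big)=0.
$$
So $M^{k_m}_{a_m,b_m}$ is degenerate for large $m$, by
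Lemma~\ref{res}. The limits of the vectors $(e_{k_m}(p_j))_j$, over
all null sequences for which they exist, form a subgroup
$G\subset(\C^*)^{2g-2}$. Letting $m\to\infty$ in Eq.~(\ref{cb}) we get
$$
\sum_Ic_I\prod_{j\in I}\zeta_j^{-1}=0\qquad(\zeta\in G).
$$
Let $D=D_{I_0}$. If $I$ and $I_0$ give the same character of $G$, then
$D_I-D$ has its class in $\Sigma$. It is then obvious, hence
principal, and $I=I_0$ because $h^0(D)=1$. The independence of
characters gives $c_{I_0}=0$, contrary to the choice of $D$. q.e.d.

From now on $H,H'$ are as in Theorem~\ref{main}, with any $g\geq2$ and
smooth coefficients. We identify the cohomology groups by $j$.

\begin{prop}\label{sub}
After replacing $X'$, if necessary, by the conjugate surface one has
$S_1(H)=S_1(H')$ and $S_2(H)=S_2(H')$. In particular $X$ and $X'$ have
the same space $\Omega$.
\end{prop}
{\bf Proof.} Let $\theta\in S_1(H)$. We apply Lemma~\ref{asy} to a
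normalized translate of $H$, and Lemma~\ref{conv}, with $P=\Omega$, to
a normalized translate of $H'$. This gives
$\theta+\Omega\subset S_1(H')\cup S_2(H')$. The right side is a
countable union of affine spaces of dimension $g$, so $\theta+\Omega$
is one of them. Hence $S_1(H)$ equals $S_1(H')$ or $S_2(H')$. Passing
to the conjugate surface interchanges $S_1$ and $S_2$, so the same
holds for $S_2(H)$. Finally $S_1(H)\neq S_2(H)$. q.e.d.

Thus, after adding the same element of $S_1\cap S_2$ to both
connections and changing the gauges, we can suppose that both
operators are normalized.

\section{The Fermi variety near a crossing}\label{s3}
Let $H$ be normalized. Given a regular sequence we put
$$
M_\pm(t,w)=\lim\tau\int\Gamma^{\pm1}t\wedge w,\qquad
c_\pm=\lim\tau\int\Gamma^{\pm1}\mu_\pm .
$$
By Eq.~(\ref{sp}), $M_\pm$ are bilinear forms on
$\Omega/\C\omega\times\Ob/\C\ob$. We call the sequence {\it
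admissible} if both are nondegenerate, and we suppose this until
Lemma~\ref{adm}. For linear forms $\xi,\eta$ on the two factors let
$M_\pm^{-1}(\xi,\eta)=\eta(w)$, where $M_\pm(\cdot,w)=\xi$.

We study $L=L(a,b)$ for $a=\alpha/\tau$, $b=\beta/\tau$, with
$(\alpha,\beta)$ in a fixed ball of $\Omega\times\Ob$. All estimates
are uniform on this ball. Eq.~(\ref{L}) and its transpose give
\begin{equation}\label{quasi}
L1=f_+,\qquad L^t1=f_-,\qquad L^t\Gamma=\Gamma h_+,\qquad
L\Gamma^{-1}=\Gamma^{-1}h_-,
\end{equation}
where, with convergence in $C^\infty$,
\begin{align*}
f_\pm&=(\partial\Gamma/\Gamma+a)\wedge b-\mu_\pm
\longrightarrow i\omega\wedge\beta-\mu_\pm,\\
h_\pm&=(\db\Gamma/\Gamma-b)\wedge a-\mu_\pm
\longrightarrow i\ob\wedge\alpha-\mu_\pm .
\end{align*}
We use the two approximate solutions $1,\Gamma^{-1}$ to reduce $L$ to
a $2\times2$ matrix by a Grushin problem \cite{sz}. Fix a smooth
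$2$-form $\sigma$ with $\int\sigma=1$ which vanishes near the $p_j$.
Then $\int\Gamma^{\pm1}\sigma=O(\tau^{-2})$.

\begin{lem}\label{gru}
For large $n$ and every $2$-form $f\in L^2$ there are unique
$\lambda_1,\lambda_2\in\C$ and a unique function $u$ with
$\|u\|_2<\infty$ such that
\begin{equation}\label{gr}
Lu=f+\lambda_1\sigma+\lambda_2\Gamma^{-1}\sigma,\qquad
\int u\sigma=\int\Gamma u\sigma=0.
\end{equation}
With $w=\Gamma(\db+b)u$ one has
$$
|\lambda_i|\leq C\|f\|,\qquad\|w\|_1\leq C\tau^{1/10}\|f\|,\qquad
\|u\|\leq C\tau^{-4/5}\|f\|.
$$
\end{lem}
{\bf Proof.} The problem has index $0$, so it suffices to prove the
estimates. Let $B=\|f\|+\|u\|$. Integrating the equation against $1$
and $\Gamma$ and using (\ref{quasi}) we get $|\lambda_i|\leq CB$.
Write $w=w^0+w^1$ with $w^0\in\Ob$, $w^1\perp\Ob$. From
$(\partial+a)w=\Gamma(Lu+\mu_+u)$ and (\ref{ell0}) we get
\begin{equation}\label{w1}
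\|w^1\|_1\leq C(B+\tau^{-1}\|w\|).
\end{equation}
Let $\rho$ be the $(1,0)$-form with $\rho\wedge\ob_n=\sigma$. It
converges in $C^\infty$. By Stokes' theorem, for $t\in\Omega$,
\begin{equation}\label{test}
\begin{split}
\tau\int\Gamma^{-1}t\wedge w&=\int u\,t\wedge\beta=O(\|u\|),\\
\int\rho\wedge w&=-i\tau\int\Gamma u\sigma+O(\|u\|)=O(\|u\|).
\end{split}
\end{equation}
On $\Ob$ the functionals on the left converge to $M_-(t,\cdot)$ and
$w\mapsto\int(w/\ob)\sigma$. These limits have no common nonzero zero,
by admissibility. Therefore (\ref{test}) and Lemma~\ref{osc} give
$\|w^0\|\leq C(\|u\|+\tau^{1/10}\|w^1\|_1)$. Together with (\ref{w1})
this yields $\|w\|_1\leq C\tau^{1/10}B$. Finally
$\db u=\Gamma^{-1}w-bu$, so $\|u\|\leq C\tau^{-4/5}B$ by (\ref{ell0})
and Lemma~\ref{osc}. Hence $B\leq2\|f\|$ for large $n$. q.e.d.

Let $u_1,u_2$ be the solutions of (\ref{gr}) for $f=-L1$ and
$f=-L\Gamma^{-1}$. Put $U_1=1+u_1$ and $U_2=\Gamma^{-1}+u_2$. Then
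\begin{equation}\label{N}
LU_j=N_{1j}\sigma+N_{2j}\Gamma^{-1}\sigma\qquad(j=1,2),
\end{equation}
where the matrix $N$ is bounded and holomorphic in $(\alpha,\beta)$.
Notice that $\int\mu_+=\int\mu_-$. We put
$$
x=\int(i\omega\wedge\beta-\mu_\pm),\qquad
y=\int(i\ob\wedge\alpha-\mu_\pm),
$$
$$
\xi_\pm(t)=\int\frac t\omega(i\omega\wedge\beta-\mu_\pm-x\sigma),
\qquad
\eta_\pm(w)=\int\frac w{\ob}(i\ob\wedge\alpha-\mu_\pm-y\sigma).
$$
Thus $\xi_\pm$ and $\eta_\pm$ are linear forms on $\Omega/\C\omega$
and $\Ob/\C\ob$ which depend affinely on $\beta$ and $\alpha$.

\begin{prop}\label{cross}
For large $n$ the point $i\ell^{1,0}+(\alpha+\beta)/\tau$ lies in
$F(H)$ if and only if $\det N=0$. Uniformly on bounded sets one has
$$
N_{11}\to x,\qquad N_{22}\to y,\qquad
\tau N_{21}\to q_+,\qquad\tau N_{12}\to q_-,
$$
where $q_\pm=M_\mp^{-1}(\xi_\pm,\eta_\pm)-c_\pm$.
\end{prop}
{\bf Proof.} The functionals $\int u\sigma$, $\int\Gamma u\sigma$ have
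on $U_1,U_2$ a matrix which tends to the identity. So $U_1,U_2$ are
independent, and by the uniqueness in Lemma~\ref{gru} their span
contains the kernel of $L$. This proves the first statement.

For the limits we can let $(\alpha,\beta)$ run through a convergent
sequence. Integrating (\ref{N}) against $1$ and $\Gamma$ we get
$$
N_{11}=\int(1+u_1)f_-+O(\tau^{-2}),\qquad
N_{21}=\int\Gamma(1+u_1)h_++O(\tau^{-2}).
$$
Since $\|u_1\|=O(\tau^{-4/5})$, we have $N_{11}\to x$ and
$N_{21}=O(\tau^{-4/5})$. By Eq.~(\ref{sp}) also
$\tau\int\Gamma h_+\to-c_+$. It remains to find the limit of
$\tau\int\Gamma u_1h_+$.

Let $w=\Gamma(\db+b)u_1=w^0+w^1$ as above. Then
$$
\partial w^1=\Gamma(N_{11}\sigma-f_+)
+\big(N_{21}\sigma+\Gamma\mu_+u_1-a\wedge w\big).
$$
The second term is $O(\tau^{-4/5})$ in $L^2$. By (\ref{ell0}) and
Lemma~\ref{osc} it follows that $\|w^1\|=O(\tau^{-4/5})$. So
Lemma~\ref{quot} applies to $w^1$, and (\ref{test}) gives
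$$
\tau\int\Gamma^{-1}t\wedge w^0
=\tau\int\Gamma^{-1}w^1\wedge t+o(1)\longrightarrow-i\xi_+(t),
\qquad\int\rho\wedge w^0\longrightarrow0.
$$
Hence $w^0$ converges to the element $w_\infty\in\Ob$ with
$M_-(\cdot,w_\infty)=-i\xi_+$ and $\int(w_\infty/\ob)\sigma=0$.

Let $\psi$ be the $(1,0)$-form orthogonal to $\Omega$ with
$\db\psi=\Gamma h_+-(\int\Gamma h_+)\sigma$. By Lemma~\ref{osc} one
has $\|\psi\|=O(\tau^{-9/10})$. Since $\int u_1\sigma=0$ and
$\db u_1=\Gamma^{-1}w-bu_1$,
$$
\int\Gamma u_1h_+=\int\psi\wedge\db u_1
=\int\Gamma^{-1}\psi\wedge w^0+O(\tau^{-17/10}).
$$
Applying Lemma~\ref{quot} to $\psi$ we obtain
$$
\tau\int\Gamma u_1h_+\longrightarrow i\eta_+(w_\infty)
=M_-^{-1}(\xi_+,\eta_+).
$$
Thus $\tau N_{21}\to q_+$.

The second column follows by symmetry. The operator
$-\Gamma L\Gamma^{-1}$ has the form (\ref{L}) on the conjugate
surface, with
$$
(\gamma,\ell,\omega,\alpha,\beta,\mu_\pm,\sigma)
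\quad\mbox{replaced by}\quad
(\gamma^{-1},-\ell,-\ob,\beta,\alpha,-\mu_\mp,-\sigma).
$$
The integrals change sign with the orientation. So $U_1,N_{11},N_{21}$
are replaced by $\Gamma U_2,N_{22},N_{12}$, the quantities
$x,c_+,\xi_+,\eta_+$ by $y,c_-,-\eta_-,-\xi_-$, and $M_-$ by the
transpose of $M_+$. q.e.d.

We return to the two normalized operators $H,H'$, and mark by a prime
the objects related to $H'$.

\begin{lem}\label{adm}
Let $\omega$ be general for $X$ and for $X'$, and fix a sequence with
direction $\omega$ which is regular for both. There is an integer
$d>0$ such that the functions $e_k(p_j)^{\pm1}$, $e'_k(p'_j)^{\pm1}$
of $k\in d\Lambda$ generate over $\C$ an integral domain ${\cal R}$.
Moreover there is $\Pi\in{\cal R}$, $\Pi\neq0$, such that the sequence
shifted by $k$ is admissible for both operators whenever
$\Pi(k)\neq0$.
\end{lem}
{\bf Proof.} These functions generate a finitely generated group of
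characters of $\Lambda$. Let $d$ annihilate its torsion. The
restrictions to $d\Lambda$ form a free abelian group, and ${\cal R}$
is its group algebra. As in Eq.~(\ref{cb}), the determinant of $M_\pm$
for the shifted sequence is a linear combination of the
$e_k(D_I)^{\pm1}$, with a nonzero coefficient when
$D_I\in\Theta^{ns}$. For such $I$ and $I'\neq I$ the divisor
$D_{I'}-D_I$ is not principal. As $\omega$ is general, its class is
not a torsion point. So this term does not cancel on $d\Lambda$. We
let $\Pi$ be the product of the four determinants. q.e.d.

{\bf Reconstruction of $X$.} Take a sequence admissible for both
operators. The functions $\det N$ and $\det N'$ have the same zeros.
By Hurwitz's theorem so do their limits $xy$ and $x'y'$. Hence
\begin{equation}\label{hyp}
\{x=0\}=\{x'=0\},\qquad\{y=0\}=\{y'=0\}.
\end{equation}
Let $Q,Q'$ be the intersection forms of $X,X'$. By (\ref{hyp}) the
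linear forms $Q(\omega,\cdot)$ and $Q'(\omega,\cdot)$ on $\Ob$ are
proportional for a dense set of $\omega\in\Omega$. Since $\Omega$ and
$\Ob$ are isotropic for both, $Q'=\kappa Q$ for a constant $\kappa$.
Riemann's bilinear relations give $\kappa>0$, and $\kappa=1$ because
both forms are unimodular. So $j$ defines an isomorphism of the
polarized Jacobians. By the precise form of Torelli's theorem
\cite[Theorem 12.1]{mil}, such an isomorphism is induced, up to sign,
by an isomorphism $\varphi_0:X\to X'$.

We replace $H'$ by $\varphi_0^*H'$ if $\varphi_0^*=j$, and by its
transpose otherwise. For hyperelliptic $X$ put
$H^\sharp=\iota^*H^t$. Since $\iota^*=-1$ on $H^1$,
Theorem~\ref{main}, with $\varphi=\varphi_0$ or
$\varphi_0\circ\iota$, follows from the statement below.

\medskip
(*) {\it Let $H,H'$ be normalized operators on $X$ with $F(H)=F(H')$.
Then $H'=H$, or $X$ is hyperelliptic and $H'=H^\sharp$.}

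\medskip\noindent
The normalization is allowed by Proposition~\ref{sub} and the equality
$(H_\theta)^\sharp=(H^\sharp)_\theta$. It does not change $\mu_\pm$.
Notice that $H^\sharp$ is normalized together with $H$, and
\begin{equation}\label{sharp}
\gamma^\sharp=1/(\gamma\circ\iota),\qquad
\mu_\pm^\sharp=\iota^*\mu_\mp .
\end{equation}

\section{The size of the handles}\label{s4}
Let $H,H'$ be as in (*). Consider a sequence admissible for both. By
(\ref{hyp}) we now have $x=x'$ and $y=y'$. Let
$Z\subset\Omega\times\Ob$ be the affine space $x=y=0$.

\begin{lem}\label{size}
One has $q_+q_-=q'_+q'_-$ on $Z$.
\end{lem}
{\bf Proof.} Take a point of $Z$ and restrict everything to a plane
through it on which $x,y$ are coordinates. Let $\Delta=\det N$ and
$\Delta'=\det N'$. Both tend to $xy$. So for large $n$ they have only
isolated critical points near the closed unit bidisk, hence no
multiple factors there. Since they have the same zeros,
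$\Delta'=h\Delta$ with $h$ holomorphic. On the torus $|x|=|y|=1$ we
have $h\to1$. By the maximum principle this holds on the bidisk.

The equations $N_{11}=N_{22}=0$ have a solution $z_n\to0$. By
Proposition~\ref{cross}
$$
\tau^2\Delta(z_n)\to-(q_+q_-)(0),\qquad d\Delta(z_n)=O(\tau^{-2}).
$$
The same relations then hold for $\Delta'=h\Delta$. On the other hand
$$
d\Delta'=N'_{11}\,dN'_{22}+N'_{22}\,dN'_{11}+O(\tau^{-2}),
$$
and $dN'_{11}\to dx$, $dN'_{22}\to dy$. So $N'_{11}(z_n)$ and
$N'_{22}(z_n)$ are $O(\tau^{-2})$. This gives
$\tau^2\Delta'(z_n)\to-(q'_+q'_-)(0)$. q.e.d.

Let ${\cal W}=(\Omega\otimes\Ob)^*\oplus\C e$, where $e$ is a formal
generator, and put $Y_\pm=M_\pm+c_\pm e\in{\cal W}$. Products of
elements of ${\cal W}$ are taken in its symmetric algebra.

\begin{lem}\label{prod}
One has $Y_+Y_-=Y'_+Y'_-$.
\end{lem}
{\bf Proof.} Each of the four pairs $(\xi_\pm,\eta_\pm)$,
$(\xi'_\pm,\eta'_\pm)$ is a system of affine coordinates on $Z$, and
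they differ by translations. So $q_\pm|_Z$ is a polynomial of degree
$2$ whose quadratic part is $M_\mp^{-1}$, of rank $2g-2$, and whose
critical value is $-c_\pm$. It is irreducible unless $g=2$ and
$c_\pm=0$.

Suppose that one of the four polynomials is irreducible. By
Lemma~\ref{size} and unique factorization $(q'_+,q'_-)$ equals
$(\kappa q_+,\kappa^{-1}q_-)$ or $(\kappa q_-,\kappa^{-1}q_+)$ on $Z$,
with $\kappa\in\C^*$. Comparing quadratic parts and critical values we
find that $(Y'_+,Y'_-)$ equals $(\kappa Y_+,\kappa^{-1}Y_-)$ or
$(\kappa Y_-,\kappa^{-1}Y_+)$. In the remaining case $g=2$ and
$c_\pm=c'_\pm=0$. The forms $M_\pm,M'_\pm$ then lie in a
one-dimensional space, and the terms of degree $4$ in
Lemma~\ref{size} give $M_+M_-=M'_+M'_-$. q.e.d.

For $p\in X$ let $v_p\in(\Omega\otimes\Ob)^*$ be the form
$(t\wedge w/\vol)(p)$. It is nonzero, and $v_p,v_{p'}$ are
proportional only if $p,p'$ have the same image under the canonical
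map. Put
$$
\nu_\pm=\mu_\pm/\vol,\qquad
y_\pm(p)=\gamma(p)^{\pm1}\big(v_p+\nu_\pm(p)e\big)\in{\cal W}.
$$

\begin{prop}\label{pair}
Let $p,p'$ be distinct zeros of a general differential $\omega$.

(i) If $X$ is not hyperelliptic, or if $p'=\iota p$, then the product
$y_+(p)y_-(p')$ is the same for $H$ and $H'$.

(ii) If $X$ is hyperelliptic and $p'\neq\iota p$, then this holds for
$$
y_+(p)y_-(p')+y_+(\iota p')y_-(\iota p).
$$
\end{prop}
{\bf Proof.} Take a regular sequence with direction $\omega$ and shift
it by $k\in d\Lambda$. Let $\kappa_j=\vol[p_j]>0$. By Eq.~(\ref{sp})
$$
Y_+Y_-=\sum_{i,j}\kappa_i\kappa_j\epsilon_i\epsilon_j^{-1}\,
e_k(p_i-p_j)\,y_+(p_i)y_-(p_j).
$$
By Lemmas~\ref{adm} and \ref{prod} we have
$\Pi\cdot(Y_+Y_--Y'_+Y'_-)=0$ on $d\Lambda$. As ${\cal R}$ is a domain,
we can cancel $\Pi$. So every character of $d\Lambda$ has the same
coefficient for $H$ and $H'$.

Since $\omega$ is general, $p_i-p_j$ and $p-p'$ give the same
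character if and only if their difference is obvious. In Case~(i) this
means $(p_i,p_j)=(p,p')$. In Case~(ii) there is exactly one more pair,
$(\iota p',\iota p)$. The numerical factors of the two terms agree,
because $\vol[\iota p]=\vol[p]$ and the function
$e_\ell\cdot(e_\ell\circ\iota)$ is constant on $X$. q.e.d.

If $g\geq3$, the pairs $(p,p')$ of the proposition are dense in
$X\times X$. Indeed, a general pair is contained in a reduced divisor
$D\in\Theta^{ns}$, and the image of any neighbourhood of $D$ under the
Gauss map contains the class of a general differential. So for
$g\geq3$ the identity (i) in the non-hyperelliptic case, and the
identity (ii) in the hyperelliptic case, hold by continuity for all
$p,p'$.

{\bf Reconstruction of $H$ in the non-hyperelliptic case.} For
$p\neq p'$ the vectors $v_p,v_{p'},e$ are independent. The
coefficients of $v_pv_{p'}$ and $ev_{p'}$ in $y_+(p)y_-(p')$ are
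$\gamma(p)/\gamma(p')$ and $\nu_+(p)\gamma(p)/\gamma(p')$. So
$\gamma'/\gamma$ is constant and $\mu'_+=\mu_+$. Hence $A'=A$ and
$V'=V$, which proves (*).

\section{The hyperelliptic case, $g\geq3$}\label{s5}
Here $v_{\iota p}=v_p$, and Eq.~(\ref{sharp}) gives
$y_-(\iota p)=y_+^\sharp(p)$. We replace $p'$ by $\iota p'$ in
Proposition~\ref{pair}(ii) and find that
\begin{equation}\label{sym}
y_+(p)y_+^\sharp(p')+y_+^\sharp(p)y_+(p')
\end{equation}
is the same for $H$ and $H'$. Consider the elements
$\Phi=(\gamma,\gamma\nu_+)$ and
$\Phi^\sharp=(\gamma^\sharp,\gamma^\sharp\nu_+^\sharp)$ of the vector
space ${\cal V}=C^\infty(X,\C^2)$.

\begin{lem}\label{two}
The product $\Phi\Phi^\sharp\in S^2{\cal V}$ is the same for $H$ and
$H'$.
\end{lem}
{\bf Proof.} If $p'\neq p,\iota p$, the four products
$v_pv_{p'},v_pe,ev_{p'},e^2$ are independent. Their coefficients in
(\ref{sym}) are the entries of
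$$
\Phi(p)\otimes\Phi^\sharp(p')+\Phi^\sharp(p)\otimes\Phi(p')
\in\C^2\otimes\C^2 .
$$
By continuity this function on $X\times X$ is the same for both
operators. It determines the tensor
$\Phi\otimes\Phi^\sharp+\Phi^\sharp\otimes\Phi$. q.e.d.

{\bf Reconstruction of $H$ in the hyperelliptic case, $g\geq3$.} By
Lemma~\ref{two} and unique factorization in the symmetric algebra of
${\cal V}$, the function $\Phi'$ is a nonzero constant multiple of
$\Phi$ or of $\Phi^\sharp$. In the first case $H'=H$ and in the second
$H'=H^\sharp$. This completes the proof of Theorem~\ref{main} for
$g\geq3$.

\section{The case $g=2$}\label{s6}
A canonical divisor now consists of a single conjugate pair, so
Proposition~\ref{pair} does not relate different pairs to each other.

\begin{lem}\label{pt}
One has $\gamma'\gamma'^\sharp=\gamma\gamma^\sharp$. At every point of
$X$ the unordered pairs $\{\nu'_+,\nu_+'^\sharp\}$ and
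$\{\nu_+,\nu_+^\sharp\}$ coincide.
\end{lem}
{\bf Proof.} By Proposition~\ref{pair}(i) and continuity the product
$$
y_+(p)y_-(\iota p)=\gamma(p)\gamma^\sharp(p)
\big(v_p+\nu_+(p)e\big)\big(v_p+\nu_+^\sharp(p)e\big)
$$
is the same for $H$ and $H'$ at every $p$. q.e.d.

\begin{prop}\label{g2}
Suppose that $\mu_+-\iota^*\mu_-$ either vanishes identically or has
no zero of infinite order. Then $H'=H$ or $H'=H^\sharp$.
\end{prop}
{\bf Proof.} By the lemma $(\nu'_+-\nu_+)(\nu'_+-\nu_+^\sharp)=0$. We
claim that one factor vanishes identically. This is clear if
$\nu_+=\nu_+^\sharp$. Otherwise consider, for each factor, the set
where its Taylor series is zero. These two sets are closed, they cover
$X$, and they are disjoint by the hypothesis. So one of them is $X$.

Replacing $H$ by $H^\sharp$ if necessary, we can suppose
$\nu'_+=\nu_+$. Then also $\nu_+'^\sharp=\nu_+^\sharp$, so
$\mu'_\pm=\mu_\pm$. This means $V'=V$ and $dA'=dA$. Write
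$\gamma'/\gamma=e_k\exp f$ with $k\in\Lambda$ and $f$ smooth. The
equality $dA'=dA$ says that $f$ is harmonic, hence constant. By the
lemma $\gamma'/\gamma$ is $\iota$-invariant, while $\iota^*k=-k$.
Hence $k=0$ and $A'=A$. q.e.d.

The hypothesis holds when $H$ has real analytic coefficients, so
Theorem~\ref{main} is proved. It holds also for generic smooth $H$,
and it imposes nothing on $H'$. For arbitrary smooth coefficients in
genus $2$ we have not excluded that $\mu'_+$ agrees with $\mu_+$ on
one part of $X$ and with $\mu_+^\sharp$ on the rest.

\begin{thebibliography}{99}
\bibitem{and} A.~Andreotti, On a theorem of Torelli, Amer. J. Math.
80 (1958), 801--828.
\bibitem{acgh} E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris,
Geometry of algebraic curves, Vol.~I, Springer, 1985.
\bibitem{bkt} D.~B\"attig, H.~Kn\"orrer, E.~Trubowitz, A directional
compactification of the complex Fermi surface, Compositio Math. 79
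(1991), 205--229.
\bibitem{buk} A.~L.~Bukhgeim, Recovering a potential from Cauchy data
in the two-dimensional case, J. Inverse Ill-Posed Probl. 16 (2008),
19--33.
\bibitem{cps} B.~Colbois, L.~Provenzano, A.~Savo, Magnetic ground
states and the conformal class of a surface, arXiv:2503.16940.
\bibitem{dkn} B.~A.~Dubrovin, I.~M.~Krichever, S.~P.~Novikov, The
Schr\"odinger equation in a periodic field and Riemann surfaces,
Soviet Math. Dokl. 17 (1976), 947--951.
\bibitem{fkt} J.~Feldman, H.~Kn\"orrer, E.~Trubowitz, Riemann surfaces
of infinite genus, CRM Monograph Series 20, Amer. Math. Soc., 2003.
\bibitem{gkt} D.~Gieseker, H.~Kn\"orrer, E.~Trubowitz, The geometry of
algebraic Fermi curves, Academic Press, 1993.
\bibitem{gt} C.~Guillarmou, L.~Tzou, Identification of a connection
from Cauchy data on a Riemann surface with boundary, Geom. Funct.
Anal. 21 (2011), 393--418.
\bibitem{hor} L.~H\"ormander, The analysis of linear partial
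differential operators I, Springer, 1983.
\bibitem{kri} I.~M.~Krichever, Spectral theory of two-dimensional
periodic operators and its applications, Russian Math. Surveys 44:2
(1989), 145--225.
\bibitem{liu} W.~Liu, Topics on Fermi varieties of discrete periodic
Schr\"odinger operators, arXiv:2111.01062.
\bibitem{mr} J.~Maciejko, S.~Rayan, Hyperbolic band theory,
arXiv:2008.05489.
\bibitem{mil} J.~S.~Milne, Jacobian varieties, in: Arithmetic geometry
(G.~Cornell, J.~Silverman, eds.), Springer, 1986, 167--212.
\bibitem{ray} S.~Rayan, Beyond $K$-theory: geometry and holomorphy in
hyperbolic band theory, arXiv:2608.01596.
\bibitem{sz} J.~Sj\"ostrand, M.~Zworski, Elementary linear algebra for
advanced spectral problems, Ann. Inst. Fourier 57 (2007), 2095--2141.
\bibitem{tai} I.~A.~Taimanov, Floquet--Bloch functions on non-simply
connected manifolds, the Aharonov--Bohm fluxes, and conformal
invariants of immersed surfaces, arXiv:2403.11161.
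\bibitem{tz} S.-H.~Tang, M.~Zworski, From quasimodes to resonances,
Math. Res. Lett. 5 (1998), 261--272.
\bibitem{vn} A.~P.~Veselov, S.~P.~Novikov, Finite-zone,
two-dimensional, potential Schr\"odinger operators. Explicit formulas
and evolution equations, Soviet Math. Dokl. 30 (1984), 588--591.
\end{thebibliography}
\end{document}
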